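\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\Af}{\mathcal{A}^f}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\HHom}{\mathscr{H}om}
\newcommand{\EExt}{\mathscr{E}xt}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomial Stable Objects and Real Perversities}
\author{Claude}
\date{Autonomous unpublished manuscript}

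\begin{abstract}
We give a short proof of Lo's theorem that, on a smooth projective threefold and for coprime rank and degree, a general standard polynomial stability yields either a moduli space of Gieseker-stable sheaves or a moduli space of PT-stable objects. The phases of the stability vectors form a real-valued perversity, and the stable objects are the slope-stable objects of the category it defines. Only the integer part of this perversity matters. It takes four values, which duality exchanges in pairs. We also recover Lo's moduli space of complexes attached to reflexive sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial stability was introduced by Bayer \cite{Bayer} to describe large volume limits of Bridgeland's stability conditions \cite{Bridgeland}. On a threefold, Bayer's standard family contains Gieseker stability and also PT-stability, whose stable objects generalise the stable pairs of Pandharipande and Thomas. Lo constructed the moduli spaces of PT-stable objects in \cite{Lo2}. He then showed in \cite{Lo} that, for coprime rank and degree, a general member of the standard family produces no further moduli spaces.

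Lo's proof goes through a list of cases. Bayer's duality theorem for stability conditions and the $\widetilde{GL}^+(2,\RR)$-action, both of which rest on the existence of Harder--Narasimhan filtrations, reduce the problem to five configurations of stability vectors and then to three. Two of the three are identified by means of the homological characterisation of PT-stable objects in \cite[Proposition 2.24]{Lo2}. We know of no other proof of the classification.

In this article we replace these steps by one criterion, Proposition \ref{pro-criterion}, which treats all perversities and configurations at once: the stable objects are the slope-stable objects of an explicit category $\Af$. It can be seen from the definition of $\Af$ that there are only four such categories, forming two dual pairs. Harder--Narasimhan filtrations, the group action, dual stability conditions and the characterisation of PT-stable objects are not used. Apart from textbook facts, we need only local duality and the existence of the perverse coherent t-structures, which is already needed to define the stability conditions.

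The tools have clear precedents. Toda \cite[Section 2]{Toda} studies limit stability by cutting a perverse heart with a torsion pair according to limiting phase, and testing stability on exact sequences within one piece. Bayer compares neighbouring perversities by tilting in his proof of the Harder--Narasimhan property \cite[Section 7]{Bayer}. Section \ref{section-char} is an adaptation of these ideas. Real bounds on stalks and local cohomology appear in Kashiwara's self-dual t-structure \cite[Section 4]{Kashiwara}. The duality between the two categories of PT type is known from \cite[Lemma 4.16]{PiT} and \cite[Section 3]{LoQuot}. What we add is the observation that, once the phases are recorded in the function \eqref{eq-f}, the classification amounts to listing its integer parts.

\subsection{Statements of main results}

Let $X$ be a smooth projective threefold and $\omega$ an ample class. Let $C$ be the set of Chern characters $ch$ whose rank $ch_0$ is nonzero and prime to the degree $\omega^2ch_1$; as usual, this presupposes that degrees are integers. We use coprimality only through the following consequence, which may be taken as the definition of $C$ for an arbitrary ample $\RR$-divisor $\omega$:
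\begin{equation}\label{eq-coprime}
\text{no object $G$ with $0<|\rk G|<|ch_0|$ has the same slope as $ch$.}
\end{equation}
Put $\DD E=R\HHom(E,\OO_X)[2]$ and $ch^\vee=(ch_0,-ch_1,ch_2,-ch_3)$, so that $ch(\DD E)=ch(E)^\vee$. The first result is \cite[Theorem 1.1]{Lo}, where it is assumed that no two of the $\rho_i$ are collinear.

\begin{theorem}\label{thm-main}
Let $\sigma=(\omega,\rho,p,U)$ be a standard polynomial stability on $X$ such that neither $\rho_0$ nor $\rho_1$ is collinear with $\rho_3$, and let $ch\in C$. Then the moduli space $\MM^\sigma_{ch}$ of $\sigma$-stable objects is isomorphic to the moduli space of Gieseker-stable sheaves, or to that of PT-stable objects, for one of the Chern characters $\pm ch,\pm ch^\vee\in C$. The isomorphism is induced by a shift, possibly followed by $\DD$.
\end{theorem}

Which case occurs is decided by two signs; see Table \ref{table-types}. The second result is \cite[Theorem 1.2]{Lo}.

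\begin{theorem}\label{thm-reflexive}
Let $ch\in C$ and $p(d)=-\lfloor d/2\rfloor$. Consider the objects $E\in\Ap$ of Chern character $ch$ for which $H^{-1}(E)$ is reflexive and $\mu$-stable, $H^0(E)$ has finite length, and the connecting map
\[
\partial:\EExt^1(H^{-1}(E),\OO_X)\to\EExt^3(H^0(E),\OO_X)
\]
is onto. They are parametrised by an algebraic space of finite type, which is an intersection of two proper algebraic spaces of finite type.
\end{theorem}

For Theorem \ref{thm-reflexive} we quote from \cite{Lo2}, as Lo does, the openness of PT-stability and the properness of its moduli space. The proof of Theorem \ref{thm-main} uses no result of \cite{Lo} or \cite{Lo2}.

\subsection{Notation}

We work over an algebraically closed field of characteristic zero. For a scheme-theoretic point $x\in X$, we write $\dim x$ for the dimension of its closure. For $E\in D^b(X)$, we write $H^i(E)_x$ for the stalks of the cohomology sheaves, and $H^i_x(E)$ for the local cohomology of $E_x$ at the maximal ideal of $\OO_{X,x}$. The rank is $\rk E=ch_0(E)$, and when it is nonzero the slope is $\mu(E)=\omega^2ch_1(E)/\rk E$.

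\section{Polynomial stabilities and real perversities}\label{section-stab}

For any function $g:\{0,1,2,3\}\to\RR$, define full subcategories of $D^b(X)$ by
\begin{align*}
D^{\leq g}&=\{E: H^i(E)_x\neq0\text{ implies } i\leq g(\dim x)\},\\
D^{\geq g}&=\{E: H^i_x(E)\neq0\text{ implies } i\geq g(\dim x)\},\\
\Ac^g&=D^{\leq g}\cap D^{\geq g}.
\end{align*}
Strict inequalities define $D^{<g}$ and $D^{>g}$. Since $i$ is an integer, $\Ac^g$ depends only on $\lfloor g\rfloor$ and $\lceil g\rceil$. We use two standard facts.

First, call an integer-valued function $q$ a \emph{perversity} if $q(d)-q(d+1)\in\{0,1\}$ for all $d<3$. Then $(D^{\leq q},D^{\geq q})$ is a t-structure on $D^b(X)$, with heart $\Ac^q$ (\cite[Theorem 1]{Bez}, \cite[Section 3]{AB}). For constant $q$ it is a shift of the standard t-structure.

Second, by local duality \cite[V.6]{RD}, $H^i_x(E)$ is the Matlis dual of $H^{1-\dim x-i}(\DD E)_x$. As $\DD$ is an involution, this gives
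\begin{equation}\label{eq-dual}
\DD(D^{\geq g})=D^{\leq g^*}\quad\text{and}\quad\DD(\Ac^g)=\Ac^{g^*},\qquad\text{where } g^*(d)=1-d-g(d).
\end{equation}

A standard polynomial stability $\sigma=(\omega,\rho,p,U)$ consists of the following data \cite[Section 3.2]{Bayer}:
\begin{itemize}
\item an ample $\RR$-divisor $\omega$;
\item nonzero complex numbers $\rho_0,\dots,\rho_3$ with $\Imag(\rho_d/\rho_{d+1})>0$;
\item a perversity $p$ such that $(-1)^{p(d)}\rho_d\in\RR_{>0}\,e^{i\pi\theta_d}$ with $\theta_d\in(0,1]$;
\item a class $U=1+U_1+U_2+U_3$ with $U_j\in A^j(X)_{\mathbb C}$.
\end{itemize}
Its central charge is
\[
Z(G)(m)=\sum_{d=0}^3\rho_d\,m^d\int_X\omega^d\,ch(G)\,U .
\]

\begin{lemma}\label{lemma-leading}
Let $0\neq G\in\Ap$ have support of dimension $d$. Then the leading term of $Z(G)$ is a positive multiple of $e^{i\pi\theta_d}m^d$. If $G\in D^{\leq g}$ then $p(d)\leq g(d)$, and the same holds with $\geq$, $<$ or $>$ in both places.
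\end{lemma}

\begin{proof}
Let $x$ be a point of dimension $d$ in the support. The cohomology of $G_x$ has finite length, so $H^i_x(G)=H^i(G)_x$. Since $G\in\Ap$, this module is nonzero exactly when $i=p(d)$. This proves the second assertion. It also shows that the lowest nonzero component of $ch(G)$ is $(-1)^{p(d)}$ times an effective $d$-cycle, which proves the first.
\end{proof}

The \emph{phase} $\phi(G)(m)$ is the branch of $\frac1\pi\arg Z(G)(m)$ that tends to $\theta_d$ as $m\to\infty$, and we call $\theta_d$ the \emph{limiting phase} of $G$. A nonzero $E\in\Ap$ is \emph{$\sigma$-stable} if each subobject $0\neq A\subsetneq E$ has $\phi(A)(m)<\phi(E)(m)$ for $m\gg0$, and \emph{$\sigma$-semistable} if the same holds with $\leq$. One speaks of \emph{PT-stability} when
\begin{equation}\label{eq-PT}
p(d)=-\lfloor d/2\rfloor\quad\text{and}\quad\theta_2>\theta_0>\theta_3>\theta_1 .
\end{equation}

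Replacing $(\rho,p)$ by $((-1)^n\rho,p+n)$ shifts the heart and the stable objects by $[-n]$. So we assume from now on that $p(3)=-1$, and that $\sigma$ is as in Theorem \ref{thm-main}. In particular, objects of $\Ap$ with $3$-dimensional support have negative rank. Define the \emph{real perversity} of $\sigma$ by
\begin{equation}\label{eq-f}
f(d)=p(d)+\theta_d-\theta_3 .
\end{equation}
Then $\pi(f(d)-f(e))$ is an argument of $\rho_d/\rho_e$. The number $f(d)-f(d+1)$ therefore lies in $(0,1)$ modulo $2$, and by \eqref{eq-f} it lies in $(-1,2)$. Hence
\begin{equation}\label{eq-fprops}
0<f(d)-f(d+1)<1,\qquad |f-p|<1,\qquad f(3)=-1 .
\end{equation}
In particular $-1<f(2)<0$, and the hypothesis on $\rho$ says that $f(0)$ and $f(1)$ are not integers either. So $\lfloor f\rfloor$ determines $\lceil f\rceil$, and with it $\Af$.

Starting from $\lfloor f(2)\rfloor=-1$, there are two choices for $\lfloor f(1)\rfloor$ and then two for $\lfloor f(0)\rfloor$. We call the outcome the \emph{type} of $\sigma$, and denote the four possible categories $\Af$ by $\Ac_{\DT}$, $\Ac_{\PT}$, $\Ac_{\PT^*}$ and $\Ac_{\DT^*}$, following Table \ref{table-types}. Since $\lfloor f^*(d)\rfloor=-d-\lfloor f(d)\rfloor$ for $d<3$ and $f^*(3)=-1$, formula \eqref{eq-dual} gives
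\begin{equation}\label{eq-pairs}
\DD(\Ac_{\DT})=\Ac_{\DT^*},\qquad\DD(\Ac_{\PT})=\Ac_{\PT^*}.
\end{equation}

\begin{table}[h]
\begin{tabular}{c|c|c|c|l}
type & $(\lfloor f(0)\rfloor,\dots,\lfloor f(3)\rfloor)$ & $\Imag\frac{\rho_0}{\rho_3}$ & $\Imag\frac{\rho_1}{\rho_3}$ & $E$ is $\sigma$-stable iff\\[2pt]
\hline
$\DT$ & $(-1,-1,-1,-1)$ & $+$ & $+$ & $E[-1]$ is Gieseker-stable\\
$\PT$ & $(0,-1,-1,-1)$ & $-$ & $+$ & $E$ is PT-stable\\
$\PT^*$ & $(0,0,-1,-1)$ & $-$ & $-$ & $\DD E$ is PT-stable\\
$\DT^*$ & $(1,0,-1,-1)$ & $+$ & $-$ & $(\DD E)[-1]$ is Gieseker-stable
\end{tabular}
\medskip
\caption{The four types. The last column, for $ch(E)\in C$, is proved in Section \ref{subsection-moduli}.}
\label{table-types}
\end{table}

\section{Characterising stable objects by slope}\label{section-char}

By \eqref{eq-fprops} we have $\lfloor f\rfloor\leq p\leq\lceil f\rceil$, so $\Af\subset\Ap$. Thus $\Af=\Tc\cap\Fc$, where
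\[
\Tc=\Ap\cap D^{\leq f},\qquad\Fc=\Ap\cap D^{\geq f}.
\]
Subobjects and quotients in this section are taken in the abelian category $\Ap$.

\begin{lemma}\label{lemma-cut}
The class $\Tc$ is closed under quotients and extensions, and $\Fc$ is closed under subobjects. Moreover, every $G\in\Ap$ has
\begin{enumerate}
\item[(a)] a subobject $G'\in\Tc$ such that $G/G'$ is zero or has limiting phase $<\theta_3$;
\item[(b)] a subobject $G'\in\Tc$, zero or of limiting phase $>\theta_3$, such that $G/G'\in\Fc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be $\lfloor f\rfloor$ or $\lceil f\rceil-1$. By \eqref{eq-fprops}, $q$ is a perversity and $q\leq p\leq q+1$. Truncation for $q$ gives an exact triangle $G'\to G\to G''$ with
\[
G'\in D^{\leq q}\subset D^{\leq p},\qquad G''\in D^{\geq q+1}\subset D^{\geq p}.
\]
The rotated triangles $G''[-1]\to G'\to G$ and $G\to G''\to G'[1]$ show that $G'\in D^{\geq p}$ and $G''\in D^{\leq p}$. So the triangle is a short exact sequence in $\Ap$. The two choices of $q$ thus give two torsion pairs in $\Ap$, namely
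\[
(\Tc,\ \Ap\cap D^{>f})\quad\text{and}\quad(\Ap\cap D^{<f},\ \Fc),
\]
and the closure properties follow. By Lemma \ref{lemma-leading}, a nonzero object of $\Ap\cap D^{>f}$ with $d$-dimensional support has $p(d)>f(d)$, that is, $\theta_d<\theta_3$. This gives (a). In the same way, a nonzero object of $\Ap\cap D^{<f}\subset\Tc$ has $\theta_d>\theta_3$, which gives (b).
\end{proof}

Lemma \ref{lemma-leading} also shows that a nonzero object of $\Af$ with $d$-dimensional support has $f(d)=p(d)$. This forces $d=3$, so the object has negative rank. We call a nonzero $E\in\Af$ \emph{slope-stable in $\Af$} if
\[
\mu(A)<\mu(B)\quad\text{for every exact triangle $A\to E\to B$ with $A,B\in\Af$ nonzero.}
\]
As $\mu(E)$ is a weighted mean of $\mu(A)$ and $\mu(B)$, the inequality is equivalent to $\mu(A)<\mu(E)$. This notion depends only on $\omega$ and the type of $\sigma$.

\begin{pro}\label{pro-criterion}
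For $E\in D^b(X)$ with $ch(E)\in C$, the following are equivalent:
\begin{enumerate}
\item $E$ is a $\sigma$-stable object of $\Ap$;
\item $E$ is a $\sigma$-semistable object of $\Ap$;
\item $E$ is a slope-stable object of $\Af$.
\end{enumerate}
\end{pro}

\begin{proof}
In each case $E$ lies in $\Ap$ and has limiting phase $\theta_3$. For $G\in\Ap$ put
\[
w(G)=\Imag\big(Z(G)/Z(E)\big).
\]
This is a real rational function of $m$, and we order such functions by their values for $m\gg0$. Clearly $w$ is additive and $w(E)=0$. For $G\neq0$, the sign of $w(G)$ is that of $\phi(G)-\phi(E)$, because the limiting phases differ by less than $1$. If $\rk A\neq0$, then
\[
Z(A)=\rk A\cdot\big(\rho_3\,\omega^3m^3+\rho_2(\mu(A)+\omega^2U_1)\,m^2+O(m)\big).
\]
Dividing by the same expression for $E$, we find
\[
w(A)=\frac{\rk A}{\rk E}\cdot\frac{\Imag(\rho_2/\rho_3)}{\omega^3}\cdot\frac{\mu(A)-\mu(E)}{m}+O(m^{-2}).
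\]
Together with \eqref{eq-coprime}, this shows that for $A\in\Ap$ with $0<|\rk A|<|\rk E|$,
\begin{equation}\label{eq-slope}
w(A)\leq0\iff\mu(A)<\mu(E)\iff w(A)<0 .
\end{equation}
This applies in particular to any triangle $A\to E\to B$ with $A,B\in\Af$ nonzero.

(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Semistability means that $w\leq0$ on subobjects of $E$, and hence $w\geq0$ on quotients. Applied to $G=E$, Lemma \ref{lemma-cut}(a) therefore gives $E\in\Tc$, and Lemma \ref{lemma-cut}(b) gives $E\in\Fc$. So $E\in\Af$, and it is slope-stable by \eqref{eq-slope}.

(3)$\Rightarrow$(1). Let $0\neq A\subsetneq E$; we must show that $w(A)<0$. Apply Lemma \ref{lemma-cut}(a) to $A$ to obtain $A_1\subset A$. Then apply Lemma \ref{lemma-cut}(b) to $E/A_1$ to obtain $A_2/A_1\subset E/A_1$. By additivity,
\[
w(A)\leq w(A_1)\leq w(A_2),
\]
and one of the inequalities is strict unless $A=A_1=A_2$. Now $A_2$ is an extension of objects of $\Tc$ and a subobject of $E\in\Fc$, so $A_2\in\Af$. The object $E/A_2$ lies in $\Fc$ and is a quotient of $E\in\Tc$, so $E/A_2\in\Af$. If both are nonzero, then $w(A_2)<0$ by slope-stability and \eqref{eq-slope}. Otherwise $A_2$ is $0$ or $E$, so $w(A_2)=0$ and $A_2\neq A$. In either case $w(A)<0$.
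\end{proof}

\section{Moduli of stable objects and of reflexive sheaves}

\subsection{The two kinds of moduli space}\label{subsection-moduli}

A family of $\sigma$-stable objects over a scheme $S$ of finite type is a perfect complex on $X\times S$ whose derived fibres over closed points are $\sigma$-stable objects of $\Ap$. The moduli space $\MM^\sigma_{ch}$ is defined by the sheafified functor of isomorphism classes of such families with Chern character $ch$. We identify the functors themselves, so no existence theorem is needed.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first verify the last column of Table \ref{table-types}. By Proposition \ref{pro-criterion}, this means finding the slope-stable objects with Chern character in $C$ in each of the four categories.

We have $\Ac_{\DT}\subset\Coh(X)[1]$, the heart of the constant perversity $-1$. For a sheaf $F$, the condition $F[1]\in\Ac_{\DT}$ says that $H^0_x(F)=0$ at every non-generic point $x$, that is, $F$ is torsion-free. Slope-stability in $\Ac_{\DT}$ is then ordinary $\mu$-stability. By \eqref{eq-coprime} this agrees with $\mu$-semistability, and so with Gieseker stability, which lies between the two.

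By \eqref{eq-PT} and \eqref{eq-f}, a PT-stability with the same $\omega$ has type $\PT$. Proposition \ref{pro-criterion}, applied to it, shows that the slope-stable objects of $\Ac_{\PT}$ are the PT-stable objects.

The functor $\DD$ reverses triangles and changes the sign of $\mu$, so it preserves slope-stability. The remaining two rows therefore follow from \eqref{eq-pairs}.

It remains to pass to families. Shifts and $R\HHom(-,\OO_{X\times S})[2]$ are invertible operations on perfect complexes, and they commute with base change. Moreover, the perfect complexes whose derived fibres are sheaves are exactly the $S$-flat coherent sheaves, by \cite[Lemma 3.31]{Huy} and the smoothness of $X$. So each row of the table is an isomorphism of moduli functors. The Chern characters of the targets are $-ch$, $ch$, $ch^\vee$ and $-ch^\vee$ respectively, and the shift used to arrange $p(3)=-1$ changes $ch$ at most by a sign.
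\end{proof}

\subsection{Objects that are PT-stable together with their duals}

Now let $p(d)=-\lfloor d/2\rfloor$. Then $\Ap$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $H^0(E)$ has dimension at most $1$ and $H^{-1}(E)$ has no nonzero subsheaf of dimension at most $1$. By Table \ref{table-types}, it contains both $\Ac_{\PT}$ and $\Ac_{\PT^*}$.

\begin{pro}\label{pro-both}
An object $E\in\Ap$ with $ch(E)\in C$ satisfies the conditions of Theorem \ref{thm-reflexive} if and only if $E$ and $\DD E$ are both PT-stable.
\end{pro}

\begin{proof}
Write $F=H^{-1}(E)$, $Q=H^0(E)$ and $q=(0,-1,-1,-1)$. By \eqref{eq-dual} and Table \ref{table-types},
\[
\Ac_{\PT}=\{G: G\in D^{\leq q},\ \DD G\in D^{\leq p}\}.
\]
Since $q\leq p$, the objects $E$ and $\DD E$ both lie in $\Ac_{\PT}$ exactly when both lie in $D^{\leq q}$. For $E$ this says that $Q$ has finite length. In that case, dualising the triangle $F[1]\to E\to Q$ gives $H^{-1}(\DD E)=\HHom(F,\OO_X)$, $H^2(\DD E)=\EExt^3(F,\OO_X)$, and an exact sequence
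\[
0\to H^0(\DD E)\to\EExt^1(F,\OO_X)\xrightarrow{\partial}\EExt^3(Q,\OO_X)\to H^1(\DD E)\to\EExt^2(F,\OO_X)\to0;
\]
the other cohomology sheaves of $\DD E$ vanish. So $\DD E\in D^{\leq q}$ if and only if $\partial$ is onto, $\EExt^1(F,\OO_X)$ has finite length, and $\EExt^j(F,\OO_X)=0$ for $j\geq2$. The last two conditions together say that $F$ is reflexive \cite[Proposition 1.1.10]{HL}.

Assume that all this holds. We claim that $E$ is PT-stable if and only if $F$ is $\mu$-stable. A saturated subsheaf $0\neq F'\subsetneq F$ gives subobjects $F'[1]\subset F[1]\subset E$ in $\Ap$. So if $E$ is PT-stable, \eqref{eq-slope} gives $\mu(F')<\mu(E)=\mu(F)$. Conversely, a triangle $A\to E\to B$ with $A,B\in\Ac_{\PT}$ nonzero gives a subsheaf $H^{-1}(A)\subset F$ of slope $\mu(A)$ and of rank strictly between $0$ and $\rk F$. So if $F$ is $\mu$-stable, then $E$ is slope-stable in $\Ac_{\PT}$, and hence PT-stable.

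The claim applies equally to $\DD E$, and $\HHom(F,\OO_X)$ is $\mu$-stable exactly when $F$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reflexive}]
We use two results of Lo. PT-semistability is open in families of objects of $\Ap$ \cite[Proposition 3.3]{Lo2}. If all PT-semistable objects of Chern character $ch$ are stable, then $\MM^{\PT}_{ch}$ is a proper algebraic space of finite type \cite[Theorem 1.1]{Lo2}.

By Proposition \ref{pro-criterion}, the second result applies to $ch$ and to $ch^\vee$. So $\MM^{\PT}_{ch}$ and $\DD(\MM^{\PT}_{ch^\vee})\cong\MM^{\PT}_{ch^\vee}$ are proper algebraic spaces of finite type, and both are subfunctors of the moduli functor of objects of $\Ap$. By Proposition \ref{pro-both}, their intersection parametrises the objects in the theorem. The dual of a family in $\MM^{\PT}_{ch}$ has fibres in $\Ac_{\PT^*}\subset\Ap$, so the locus where this dual is PT-stable is open. The intersection is therefore an open subspace of $\MM^{\PT}_{ch}$, and so is an algebraic space of finite type.
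\end{proof}

\end{document}
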